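\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\numberwithin{equation}{section}

\title[Root-power quotients and the Jacobian]{Root-power quotients of
nil-Hecke algebras\protect\\ and the Jacobian of the basic invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of Li's root-power center theorem for nil-Hecke
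algebras and of the accompanying Hilbert series formulas. Both come
from the fact that the Jacobian of the basic Weyl invariants is the
discriminant. A two-point version of this determinant yields one
identity from which the matrix structure and the central ideal follow
together. The degree of the Jacobian along a root then determines the
Hilbert series from upper bounds alone, with no calculation of leading
coefficients. Combined with a theorem of Panyushev, Premet, and
Yakimova, the same degree count covers types $E_6$ and $E_7$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Setting a power of a root equal to zero in a nil-Hecke algebra produces
a finite-dimensional algebra. Li~\cite{Li} described its center in
terms of Weyl invariants of bounded degree along that root, and found
the Hilbert series of the center outside type $E$. We prove both
results in full from three textbook facts about Weyl groups, listed in
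Section~\ref{sec:identity}. No result of~\cite{Li} is assumed.

\vskip5pt
\noindent\textbf{Polynomials and operators.}
Let $\Phi$ be an irreducible reduced crystallographic root system of
rank $n$, spanning the complex vector space $V$. Let $W$ be its Weyl
group and $(\,,\,)$ the bilinear extension of an invariant inner
product. Fix positive roots $\Phi^+$, simple roots $\alpha_i$, and
simple reflections $s_i$. Write $x_\lambda$ for $\lambda\in V$ regarded
as an element of $\Sym(V)$, and set
\[
 \begin{gathered}
 P=\Sym(V),\qquad S=P^W,\qquad T=\Sym(V^*),\qquad N=|\Phi^+|,\\
 \Delta=\prod_{\beta\in\Phi^+}x_\beta\in P,\qquad
 \Delta^\vee=\prod_{\beta\in\Phi^+}(\beta,\,\cdot\,)\in T.
 \end{gathered}
\]
A superscript $\det$ indicates anti-invariants. The Hilbert series of a
graded space $E$ is $H_E(q)=\sum_k(\dim E_k)q^k$.

For $F\in T$, let $\mathsf d_\beta F$ be its derivative in the
direction $\beta$, and let $\deg_\beta F$ be the degree of
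$F(v+\tau\beta)$ in $\tau$ for generic $v$. By convention
$\deg_\beta0=-\infty$. Substituting $\mathsf d_\beta$ for $x_\beta$
turns $p\in P$ into a differential operator $p(\mathsf d)$ on $T$.

The nil-Hecke algebra $NH_W\subseteq\End_\CC(P)$ is generated by the
multiplications $M_p$, $p\in P$, and the divided differences
$\partial_i=x_{\alpha_i}^{-1}(1-s_i)$. Given a root $\alpha$ and
$m\geq1$, we consider
\begin{align*}
 A_{\alpha,m}&=NH_W/\langle M_{x_\alpha^m}\rangle,&
 I_{\alpha,m}&=(x_{w\alpha}^m:w\in W)\subseteq P,\\
 Z(\alpha,m)&=S/J_{\alpha,m},&
 J_{\alpha,m}&=(\varphi(x_\alpha^m):\varphi\in\Hom_S(P,S))\subseteq S,
\end{align*}
where $\langle\ \rangle$ is the two-sided ideal. The ideal
$J_{\alpha,m}$ is called $J^{\rm pol}_{\alpha,m}$ in~\cite{Li}. We also
need
\begin{align*}
 \mathcal D_{\alpha,m}
  &=\{F\in T^{\det}:\mathsf d_{w\alpha}^{\,m}F=0\text{ for all }w\in W\},\\
 \mathcal E_{\alpha,b}
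  &=\{H\in T^W:\deg_{w\alpha}H\leq b\text{ for all }w\in W\}
   \qquad(b\in\mathbb Z),\\
 \nu_\alpha&=1+\#\{\beta\in\Phi^+:(\alpha,\beta)\neq0\}.
\end{align*}
Let $\mathfrak p_\beta\subseteq T$ be the ideal of the point
$[\beta]\in\mathbb P(V)$. Finally, let $\mathbf G$ be the adjoint group
of $\Phi$, and let $\mathbf P_{J(\alpha)}$ be the standard parabolic
whose simple roots are those orthogonal to the dominant element of
$W\alpha$.

\begin{theorem}[Root-power center theorem {\cite[Theorem 1.1]{Li}}]
\label{thm:main}
Let $\alpha\in\Phi$ and $m\geq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have
\[
 A_{\alpha,m}\cong\Mat_{|W|}(Z(\alpha,m)),\qquad
 \Delta J_{\alpha,m}=I_{\alpha,m}\cap P^{\det}.
\]
\item Under the differential action,
$J_{\alpha,m}=\Ann_S(\mathcal D_{\alpha,m})$. For each $k\geq0$,
\[
 Z(\alpha,m)_k^*\cong(\mathcal D_{\alpha,m})_{N+k}
 =\Bigl(\,\bigcap_{\beta\in W\alpha}
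    \mathfrak p_\beta^{\max\{N+k-m+1,0\}}\Bigr)^{\det}_{N+k}.
\]
\item The algebra $A_{\alpha,m}$ is nonzero if and only if
$m\geq\nu_\alpha$, and
\[
 \nu_\alpha=1+\dim\mathbf G/\mathbf P_{J(\alpha)},\qquad
 A_{\alpha,\nu_\alpha}=A_{\alpha,\nu_\alpha+1}\cong\Mat_{|W|}(\CC).
\]
\item We have
$\mathcal D_{\alpha,m}=\Delta^\vee\mathcal E_{\alpha,m-\nu_\alpha}$,
and this space is finite-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is contained in Proposition~\ref{prop:content}, part (ii) is
Proposition~\ref{prop:duality}, and part (iv) is contained in
Proposition~\ref{prop:removal}. Part (iii) is deduced last, in
Corollary~\ref{cor:threshold}.
\end{proof}

\subsection*{Hilbert series from a degree count}
By (ii) and (iv), the Hilbert series of the center counts invariants
of bounded degree along $\alpha$. We show that the count is immediate
once there are basic invariants whose degrees along $\alpha$ have upper
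bounds adding up to $\nu_\alpha$.

\begin{theorem}[Hilbert series {\cite[Theorem 1.2]{Li}}]
\label{thm:hilbert}
In each row of the table below,
\begin{equation}\label{eq:series}
 \sum_{r\geq0}H_{Z(\alpha,\nu_\alpha+2r)}(q)\,t^r
 =\frac1{(1-t)\prod_{j=1}^n(1-t^{\omega_j}q^{d_j})},
\end{equation}
with the pairs $(d_j,\omega_j)$ counted with multiplicity.
\[
\begin{array}{l|c|l}
 \text{type of }\Phi\text{ and }\alpha&\nu_\alpha&(d_j,\omega_j)\\ \hline
 A_n\ (n\geq1)&2n&(2,1),(3,1),\ldots,(n+1,1)\\
 B_n\text{ short},\ C_n\text{ long}\ (n\geq2)&2n
    &(2,1),(4,1),\ldots,(2n,1)\\
 B_n\text{ long},\ C_n\text{ short}\ (n\geq2)&4n-4
    &(2,1),(4,1),(2j,2)_{3\leq j\leq n}\\
 D_n\ (n\geq4)&4n-6&(2,1),(4,1),(n,1),(2j,2)_{3\leq j<n}\\
 F_4,\text{ any root}&16&(2,1),(6,2),(8,2),(12,3)\\
 G_2,\text{ any root}&6&(2,1),(6,2)
\end{array}
\]
The center is zero for $m<\nu_\alpha$ and is the same for
$m=\nu_\alpha+2r$ and $m=\nu_\alpha+2r+1$. For all $m$ we have
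$\dim A_{\alpha,m}=|W|^2\dim Z(\alpha,m)$.
\end{theorem}

\begin{proof}
The last two sentences follow from Theorem~\ref{thm:main}(i) and
Corollary~\ref{cor:threshold}. Formula~\eqref{eq:series} is
Proposition~\ref{prop:criterion}, whose hypothesis is checked in
Sections~\ref{sec:classical} and~\ref{sec:f4}.
\end{proof}

\vskip5pt
\noindent\textbf{Earlier work and what is simplified.}
The proof of Theorem~\ref{thm:main} in~\cite{Li} has two substantial
inputs. One is the equality $NH_W=\End_S(P)$, quoted from
Kostant--Kumar~\cite{KK}. The other is the perfectness of the divided
alternation pairing. It is derived there from the Gorenstein duality of
the coinvariant algebra, an identification of its socle, and the degree
of a Gram determinant. Here Lemma~\ref{lem:identity} replaces both
inputs, and neither has to be quoted. The threshold, the first nonzero
quotient, and the equality of consecutive quotients are then read from
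the single formula~\eqref{eq:dual}. In particular, the separate
operator argument for parity is not needed. We keep Li's use of matrix
units, of apolarity, and of division by the discriminant. The link
between powers of linear forms and fat points is due to
Emsalem--Iarrobino~\cite{EI}.

The proof of Theorem~\ref{thm:hilbert} in~\cite{Li} computes leading
coefficients along $\alpha$ and establishes their algebraic
independence family by family. For $F_4$ it also uses explicit triality
formulas and a matrix exchanging the root lengths, and for $G_2$ it uses
vanishing orders on $\mathbb P^1$. None of these calculations occurs
below. The passage from independent leading terms to a monomial basis,
and the use of $D_4\subset F_4$, are as in~\cite{Li}.

Our two tools are adapted from known ones. The determinant in
Lemma~\ref{lem:identity} is the B\'ezoutian used in the duality theory
of complete intersections; see Scheja--Storch~\cite{SS}. Polynomials
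satisfying~\eqref{eq:delta} represent the diagonal of a flag
bundle~\cite{Graham}, and the duality they express goes back to
Demazure~\cite{Demazure}. The idea of testing the independence of
leading terms by a sum of degrees is that of the good generating
systems of Panyushev--Premet--Yakimova~\cite{PPY}, who also study Weyl
invariants along the highest root. Wang~\cite{Wang} uses a similar
Jacobian test to reprove Wirthm\"uller's theorem on Jacobi
forms~\cite{Wirth}, in which the same pairs $(d_j,\omega_j)$ appear.
Our contribution is the resulting shorter route to the two theorems.

\vskip5pt
\noindent\textbf{Organization.}
Sections~\ref{sec:nilhecke} and~\ref{sec:apolar} prove
Theorem~\ref{thm:main}, and Section~\ref{sec:hilbert} proves
Theorem~\ref{thm:hilbert}. Section~\ref{sec:e} is a supplement on $E_6$
and $E_7$, whose Hilbert series are not determined in~\cite{Li}. It is
the only place where a theorem of~\cite{PPY} is used. We do not compute
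the Hilbert series in type $E_8$.

\section{Nil-Hecke algebras and a reproducing identity}
\label{sec:nilhecke}

We express the identity operator of $P$ through divided alternation.
This gives a formula for every $S$-linear map out of $P$.

\subsection{The reproducing identity}\label{sec:identity}
The following facts are standard.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item The algebra $S$ is freely generated by $n$ homogeneous elements,
called basic invariants, and $P$ is a free $S$-module of rank $|W|$
\cite[\S\S3.5--3.6]{Hum}.
\item The Jacobian determinant of any set of basic invariants is a
nonzero scalar multiple of $\Delta$, and $P^{\det}=\Delta S$
\cite[\S3.13]{Hum}.
\item If $s_{i_1}\cdots s_{i_N}$ is a reduced word for the longest
element of $W$, then $\partial_{i_1}\cdots\partial_{i_N}$ is the
operator
\[
 \tr(p)=\Delta^{-1}\sum_{w\in W}\det(w)\,w(p);
\]
see~\cite{Demazure}.
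\end{enumerate}
The inner product carries (C1) and (C2) over to $T$ and $\Delta^\vee$.
The map $\tr$ is $S$-linear of degree $-N$. It takes values in $S$ by
(C2) and belongs to $NH_W$ by (C3).

\begin{lemma}[Reproducing identity]\label{lem:identity}
There are finitely many $a_i,b_i\in P$ such that
\begin{equation}\label{eq:identity}
 p=\sum_i a_i\tr(b_ip)\qquad\text{for all }p\in P.
\end{equation}
\end{lemma}

\begin{proof}
Write $P=\CC[x_1,\ldots,x_n]$ with the $x_k$ linear, and let
$f_1,\ldots,f_n$ be basic invariants. By (C2) we may scale them to have
Jacobian $\Delta$. With a second set of variables $y$, choose
polynomials $G_{jk}$ such that
\begin{equation}\label{eq:difference}
 f_j(x)-f_j(y)=\sum_kG_{jk}(x,y)(x_k-y_k),
\end{equation}
and expand $\det G(x,y)=\sum_ia_i(x)b_i(y)$.

Differentiating~\eqref{eq:difference} in $x_k$ and setting $y=x$ shows
that $G(x,x)$ is the Jacobian matrix. Now set $y_k=w(x_k)$ with
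$w\neq1$. The left side of~\eqref{eq:difference} vanishes, so the
resulting matrix over the domain $P$ kills the nonzero vector
$(x_k-w(x_k))_k$. Its determinant is therefore zero. Hence
\begin{equation}\label{eq:delta}
 \sum_ia_i\,w(b_i)=
 \begin{cases}\Delta,&w=1,\\0,&w\neq1.\end{cases}
\end{equation}
Multiply by $\det(w)w(p)/\Delta$ and sum over $w$.
\end{proof}

\subsection{The matrix quotient and its central ideal}

\begin{proposition}[The central ideal as a trace]\label{prop:content}
We have $NH_W=\End_S(P)$ and
\begin{equation}\label{eq:trace}
 J_{\alpha,m}=\tr(x_\alpha^mP).
\end{equation}
In particular $J_{\alpha,m}$ is homogeneous. Moreover,
$A_{\alpha,m}\cong\Mat_{|W|}(Z(\alpha,m))$ and
$\Delta J_{\alpha,m}=I_{\alpha,m}\cap P^{\det}$.
\end{proposition}

\begin{proof}
The generators of $NH_W$ are $S$-linear. Conversely, applying
$\varphi\in\End_S(P)$ to~\eqref{eq:identity} gives
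\[
 \varphi=\sum_iM_{\varphi(a_i)}\circ\tr\circ M_{b_i}\in NH_W.
\]
If $\varphi$ takes values in $S$, this reads $\varphi=\tr\circ M_b$
with $b=\sum_i\varphi(a_i)b_i$. Thus
$\Hom_S(P,S)=\{\tr\circ M_b:b\in P\}$, which proves~\eqref{eq:trace}.

An $S$-basis $(v_k)$ of $P$, with dual basis $(\varphi_j)$, identifies
$NH_W$ with $\Mat_{|W|}(S)$. The entries $\varphi_j(v_kx_\alpha^m)$ of
$M_{x_\alpha^m}$ lie in $J_{\alpha,m}$. They generate it, as one sees by
expanding $\varphi$ and $1$ in $\varphi(1\cdot x_\alpha^m)$.
Multiplying on both sides by matrix units isolates each entry, so
\begin{equation}\label{eq:ideal}
 \langle M_{x_\alpha^m}\rangle=\Mat_{|W|}(J_{\alpha,m}).
\end{equation}
This gives the matrix description.

Finally, $|W|^{-1}\Delta\tr$ projects $P$ onto $P^{\det}$ and preserves
the $W$-stable ideal $I_{\alpha,m}=\sum_ww(x_\alpha^mP)$. Since
$\tr\circ w=\pm\tr$, we obtain
\[
 I_{\alpha,m}\cap P^{\det}=\Delta\tr(I_{\alpha,m})
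 =\Delta\tr(x_\alpha^mP)=\Delta J_{\alpha,m}.\qedhere
\]
\end{proof}

\section{Apolarity and degrees along a root}\label{sec:apolar}

We dualize~\eqref{eq:trace} and read the result in coordinates adapted
to $\alpha$. For an invariant or anti-invariant polynomial, each
condition imposed at $w\alpha$ in Theorem~\ref{thm:main} is equivalent
to the same condition at $\alpha$. It therefore suffices to work with
one root.

\subsection{Adapted coordinates}
Write a vector of $V$ as $\tau\alpha+u$ with $u\in\alpha^\perp$, so
that $T=\CC[\tau,u_2,\ldots,u_n]$. Then
$\mathsf d_\alpha=\partial/\partial\tau$, the degree $\deg_\alpha$ is
the degree in $\tau$, and $\mathfrak p_\alpha=(u_2,\ldots,u_n)$. The
orbit $W\alpha$ spans $V$, because $V$ is an irreducible $W$-module.

\begin{lemma}[Directional degrees]\label{lem:degrees}
We have $\deg_\alpha\Delta^\vee=\nu_\alpha-1$. If $H\in T^W$ is not
constant, then $\deg_\alpha H$ is even and positive.
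\end{lemma}

\begin{proof}
Exactly $\nu_\alpha-1$ of the linear factors of $\Delta^\vee$ involve
$\tau$. The reflection in $\alpha$ sends $(\tau,u)$ to $(-\tau,u)$, so
$H$ is even in $\tau$. If $\mathsf d_\alpha H=0$, then $H$ has zero
derivative along the spanning set $W\alpha$ and is constant.
\end{proof}

\subsection{The dual of the center}

\begin{proposition}[Apolar description]\label{prop:duality}
For every $k\geq0$,
\[
 Z(\alpha,m)_k^*\cong(\mathcal D_{\alpha,m})_{N+k}
 =T^{\det}_{N+k}\cap\mathfrak p_\alpha^{\max\{N+k-m+1,0\}}.
\]
Moreover, $J_{\alpha,m}=\Ann_S(\mathcal D_{\alpha,m})$.
\end{proposition}

\begin{proof}
The pairing $\langle p,F\rangle=(p(\mathsf d)F)(0)$ between $P$ and $T$
is $W$-invariant and perfect in each degree. It remains perfect on the
determinant components. By (C2), the formula
$[s,F]=\langle\Delta s,F\rangle$ therefore identifies $T^{\det}$ with
the graded dual of $S$, pairing $S_k$ with $T^{\det}_{N+k}$. For
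$p\in P$ and $F\in T^{\det}$, invariance gives
\[
 [\tr(x_\alpha^mp),F]
 =\sum_w\det(w)\langle w(x_\alpha^mp),F\rangle
 =|W|\,\langle p,\mathsf d_\alpha^{\,m}F\rangle.
\]
By~\eqref{eq:trace}, the graded subspaces $J_{\alpha,m}$ and
$\mathcal D_{\alpha,m}$ are thus orthogonal complements of each other.
This proves the isomorphism. Since $[s',s(\mathsf d)F]=[ss',F]$, an
element $s\in S$ kills $\mathcal D_{\alpha,m}$ if and only if
$sS\subseteq J_{\alpha,m}$. This proves the annihilator formula.

For the displayed equality, $\mathsf d_\alpha^{\,m}$ kills a form of
degree $N+k$ exactly when each of its monomials has degree less than
$m$ in $\tau$. Equivalently, each has degree at least $N+k-m+1$ in
$u_2,\ldots,u_n$.
\end{proof}

\subsection{The discriminant and the threshold}

\begin{proposition}[Division by the discriminant]\label{prop:removal}
For all $m\geq1$, the space $\mathcal D_{\alpha,m}$ equals
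$\Delta^\vee\mathcal E_{\alpha,m-\nu_\alpha}$ and is
finite-dimensional. Consequently,
\begin{equation}\label{eq:dual}
 Z(\alpha,m)_k^*\cong\{H\in T^W_k:\deg_\alpha H\leq m-\nu_\alpha\}.
\end{equation}
\end{proposition}

\begin{proof}
By (C2), the anti-invariants in $T$ are the products $\Delta^\vee H$
with $H\in T^W$. Such a product has degree
$\nu_\alpha-1+\deg_\alpha H$ in $\tau$. It is killed by
$\mathsf d_\alpha^{\,m}$ exactly when $\deg_\alpha H\leq m-\nu_\alpha$.
In the coordinates of a basis of $V$ taken from $W\alpha$, such an $H$
has degree at most $m-\nu_\alpha$ in every variable, which gives
finiteness. Formula~\eqref{eq:dual} follows from
Proposition~\ref{prop:duality}.
\end{proof}

\begin{corollary}[Threshold and parity]\label{cor:threshold}
The algebra $A_{\alpha,m}$ is nonzero if and only if
$m\geq\nu_\alpha$. For $r\geq0$,
\[
 A_{\alpha,\nu_\alpha+2r}=A_{\alpha,\nu_\alpha+2r+1},\qquad
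 A_{\alpha,\nu_\alpha}\cong\Mat_{|W|}(\CC).
\]
Also $\nu_\alpha=1+\dim\mathbf G/\mathbf P_{J(\alpha)}$.
\end{corollary}

\begin{proof}
The space $\mathcal E_{\alpha,b}$ is zero for $b<0$ and contains $1$
for $b\geq0$. Lemma~\ref{lem:degrees} gives $\mathcal E_{\alpha,0}=\CC$
and $\mathcal E_{\alpha,2r}=\mathcal E_{\alpha,2r+1}$.
By~\eqref{eq:dual}, the center is nonzero exactly for
$m\geq\nu_\alpha$ and is $\CC$ for $m=\nu_\alpha$. The exponents
$\nu_\alpha+2r$ and $\nu_\alpha+2r+1$ have the same space $\mathcal D$,
hence the same annihilator $J$, and by~\eqref{eq:ideal} the same
two-sided ideal.

The dimension of $\mathbf G/\mathbf P_{J(\alpha)}$ is the number of
positive roots outside the Levi subsystem. If $\alpha^+\in W\alpha$ is
dominant, these are the positive roots not orthogonal to $\alpha^+$.
Their number is $\frac12\#\{\beta\in\Phi:(\alpha^+,\beta)\neq0\}$,
which equals $\nu_\alpha-1$ because $W$ permutes $\Phi$.
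\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Hilbert series and the degree of the Jacobian}
\label{sec:hilbert}

We now use (C2) a second time, comparing degrees in $\tau$. From here
on, basic invariants are taken in $T^W$.

\subsection{A criterion using only upper bounds}

\begin{proposition}[Degree-sum criterion]\label{prop:criterion}
Let $f_1,\ldots,f_n$ be basic invariants of degrees $d_j$. Suppose that
integers $\omega_j$ satisfy
\begin{equation}\label{eq:bounds}
 \deg_\alpha f_j\leq2\omega_j\quad(1\leq j\leq n),\qquad
 \sum_j2\omega_j=\nu_\alpha.
\end{equation}
Let $g_j=c_j(u)\tau^{2\omega_j}$ be the part of $f_j$ of degree
$2\omega_j$ in $\tau$. Then $g_1,\ldots,g_n$ are algebraically
independent, and~\eqref{eq:series} holds.
\end{proposition}

\begin{proof}
Grade $T$ by the exponent of $\tau$. Then $\partial/\partial\tau$ has
degree $-1$ and each $\partial/\partial u_i$ has degree $0$. Hence
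$\Jac(g_1,\ldots,g_n)$ is the part of $\Jac(f_1,\ldots,f_n)$ of degree
$\sum_j2\omega_j-1=\nu_\alpha-1$. By (C2) and Lemma~\ref{lem:degrees},
that part is nonzero. So the $g_j$ are algebraically independent.

Give the $j$th of $n$ variables the weight $\omega_j$, which is positive
by Lemma~\ref{lem:degrees}. Let $R\neq0$ be a polynomial in these
variables, and let $R_L$ be its part of highest weight $L$. Then
$R(f_1,\ldots,f_n)$ has degree exactly $2L$ in $\tau$, with leading part
$R_L(g_1,\ldots,g_n)\neq0$. It follows that the monomials in the $f_j$
of weight at most $r$ form a basis of $\mathcal E_{\alpha,2r}$.
By~\eqref{eq:dual}, a monomial of weight $L$ and degree $k$ contributes
$q^kt^L/(1-t)$ to the left side of~\eqref{eq:series}. Summing over all
monomials gives the right side.
\end{proof}

Two observations shorten the verification of~\eqref{eq:bounds}. First,
the condition depends only on $W$ and the line $\CC\alpha$. Passing to
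the dual root system preserves both and exchanges long and short roots.
We may thus omit $C_n$, and take $\alpha$ long in $F_4$. The second
observation improves the trivial bound $\deg_\alpha f\leq\deg f$.

\begin{lemma}[Removing the top power]\label{lem:lower}
In a set of basic invariants, a member of even degree $d>2$ can be
replaced by one with $\deg_\alpha\leq d-2$.
\end{lemma}

\begin{proof}
The invariant $(v,v)^{d/2}$ is a polynomial in the members of lower
degree, and its coefficient of $\tau^d$ is nonzero. Subtract a multiple
of it to cancel $\tau^d$, and apply Lemma~\ref{lem:degrees}.
\end{proof}

\subsection{The classical types and \texorpdfstring{$G_2$}{G2}}
\label{sec:classical}
We use the standard roots, degrees, and basic invariants
\cite[\S\S2.10, 3.7, 3.12]{Hum}, with coordinates $z_i$ dual to the
orthonormal vectors $\epsilon_i$. Let $e_j$ denote the elementary
symmetric polynomials, and put $p_j=e_j(z_1^2,\ldots,z_n^2)$ and
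$\eta=z_1\cdots z_n$. Each $e_j$ has degree at most one in each of its
arguments, and translation along $\alpha$ moves at most two
coordinates. This and Lemma~\ref{lem:lower} give all the bounds below.

\begin{enumerate}[label=\textup{(\alph*)}]
\item In $A_n$ with $\alpha=\epsilon_1-\epsilon_2$, there are $2n-1$
positive roots not orthogonal to $\alpha$. The basic invariants
$e_2,\ldots,e_{n+1}$ have $\deg_\alpha\leq2$. The bounds add up to
$2n=\nu_\alpha$.
\item In $B_n$ with $\alpha=\epsilon_1$, there are again $2n-1$ such
roots. The basic invariants $p_1,\ldots,p_n$ have $\deg_\alpha\leq2$.
The sum is $2n=\nu_\alpha$.
\item In $B_n$ with $\alpha=\epsilon_1-\epsilon_2$, there are $4n-5$
such roots. We have $\deg_\alpha p_1\leq2$ and $\deg_\alpha p_j\leq4$.
Lemma~\ref{lem:lower} replaces $p_2$ by a quartic $g$ with
$\deg_\alpha g\leq2$. The sum is $2+2+4(n-2)=\nu_\alpha$.
\item In $D_n$ with $\alpha=\epsilon_1-\epsilon_2$, there are $4n-7$
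such roots. Use the invariants of (c) with $\eta$ in place of $p_n$.
Since $\deg_\alpha\eta\leq2$, the sum is $4n-6=\nu_\alpha$.
\item In $G_2$ there are five such roots for any $\alpha$. The degrees
are $2$ and $6$, and Lemma~\ref{lem:lower} gives the bounds $2$ and $4$.
The sum is $6=\nu_\alpha$.
\end{enumerate}

\subsection{Type \texorpdfstring{$F_4$}{F4}}\label{sec:f4}
Take $\alpha=\epsilon_1-\epsilon_2$. Nine long and six short positive
roots are not orthogonal to it, so $\nu_\alpha=16$. The long roots form
a system of type $D_4$. Its Weyl group $W'$ is normal in $W$ and is
transitive on the long roots. By (d), $T^{W'}=\CC[p_1,g,\eta,p_3]$.

The space of $W'$-invariant quartics of degree at most two along every
long root is $W$-stable. It contains $g$ and $\eta$ but not $p_1^2$, so
it is spanned by $g$ and $\eta$. Thus $W$ preserves $\CC[g,\eta]$.

Let $p_1,f_6,f_8,f_{12}$ be basic invariants of $W$, with $\deg f_d=d$.
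The sextic $f_6$ is not divisible by $p_1$, since the only
$W$-invariant quartics are the multiples of $p_1^2$. Hence $p_3$ occurs
in $f_6$ with nonzero coefficient, and
$T^{W'}=\CC[p_1,f_6]\otimes\CC[g,\eta]$. Taking $W$-invariants gives
\[
 T^W=\CC[p_1,f_6]\otimes\CC[g,\eta]^W.
\]
In degrees $8$ and $12$, the ideal $(p_1,f_6)$ of $T^W$ consists of
polynomials in invariants of lower degree. Subtracting such elements,
we may assume that $f_8,f_{12}\in\CC[g,\eta]$. They are then a
quadratic and a cubic form in $g,\eta$, so $\deg_\alpha f_8\leq4$ and
$\deg_\alpha f_{12}\leq6$. By Lemma~\ref{lem:lower} we may also assume
$\deg_\alpha f_6\leq4$. The bounds add up to $2+4+4+6=\nu_\alpha$.

This completes the proof of Theorem~\ref{thm:hilbert}.

\section{Types \texorpdfstring{$E_6$ and $E_7$}{E6 and E7}}\label{sec:e}

In these two types the bounds~\eqref{eq:bounds} can be extracted from
the following result \cite[Theorems 0.3 and 0.4, Table 1]{PPY}. Let
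$(e,h,f)$ be the $\mathfrak{sl}_2$-triple of $\alpha$ in
$\mathfrak g=\operatorname{Lie}\mathbf G$, and let $\mathfrak g_f$ be
the centralizer of $f$. Then $\CC[\mathfrak g]^{\mathbf G}$ has
homogeneous free generators $F_1,\ldots,F_n$ whose restrictions to
$e+\mathfrak g_f$ vanish at $e$ to orders $k_1,\ldots,k_n$ given, up to
permutation, by
\[
 1,4,4,6,7,9\quad(E_6),\qquad 1,4,6,8,9,11,14\quad(E_7).
\]

\begin{corollary}[Two further Hilbert series]
The conclusions of Theorem~\ref{thm:hilbert} also hold for the rows
\[
\begin{array}{c|c|l}
 \Phi&\nu_\alpha&(d_j,\omega_j)\\ \hline
 E_6&22&(2,1),(5,1),(6,2),(8,2),(9,2),(12,3)\\
 E_7&34&(2,1),(6,2),(8,2),(10,2),(12,3),(14,3),(18,4).
\end{array}
\]
\end{corollary}

\begin{proof}
The roots orthogonal to $\alpha$ form a system $\Psi$ of type $A_5$ or
$D_6$, respectively. So $\nu_\alpha$ is $36-15+1=22$ or $63-30+1=34$.
Identify $V$ with the Cartan subalgebra so that $\alpha=h$. By
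Chevalley restriction, the $f_j=F_j|_V$ are basic invariants. Number
them so that $d_1<\cdots<d_n$.

For $u\in\alpha^\perp$ and $\tau\neq0$, the elements $u+\tau h$ and
$e+u+\tau^2f$ are conjugate under the root $SL_2$. Therefore
\[
 f_j(u+\tau h)=F_j(e+u+\tau^2f),\qquad u+\tau^2f\in\mathfrak g_f.
\]
A monomial of $f_j$ of degree $a$ in $u$ and $2b$ in $\tau$ thus has
$a+2b=d_j$ and $a+b\geq k_j$. Hence $\deg_\alpha f_j\leq2(d_j-k_j)$.
The numbers $d_j-k_j$ add up to $42-31=11$ or $70-53=17$, so
Proposition~\ref{prop:criterion} applies with $\omega_j=d_j-k_j$.

It remains to show that $k_1\leq\cdots\leq k_n$. In the notation of
that proposition, $g_1$ is a scalar multiple of $\tau^2$. So
$c_2,\ldots,c_n$ are algebraically independent invariants of $W(\Psi)$,
of degrees $2k_j-d_j$. Their Jacobian with respect to basic invariants
of $W(\Psi)$ has a nonzero term. This term matches the $c_j$
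bijectively with basic invariants of no greater degree. Both lists of
degrees have the same sum, namely $20$ or $36$, so they coincide. The
numbers $2k_j-d_j$ are therefore a permutation of
\[
 0,2,3,4,5,6\quad(E_6),\qquad 0,2,4,6,6,8,10\quad(E_7).
\]
The nondecreasing arrangement of the $k_j$ produces these same lists.
Comparing sums of squares shows that $\sum_jk_jd_j$ has the value it
takes for that arrangement. Since the $d_j$ increase strictly, the
rearrangement inequality forces the $k_j$ to be nondecreasing.
\end{proof}

\end{document}
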